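\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\title{Optimal local regularity for porous medium equations with variable exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study bounded weak solutions, possibly changing sign, to $\partial_t u=\dv(|u|^{\gamma(x,t)}Du)$, where $-1<\gamma_-\le\gamma\le\gamma_+$. We prove that they are continuous when $\gamma$ is merely measurable, with modulus $(\log\log(1/r))^{-\beta}$. In dimensions $n\ge2$, the supremum of the admissible $\beta$ is $2/(\gamma_+-\gamma_-)$ if $\gamma_->0$, and it drops to $1/(\gamma_+-\gamma_-)$ if $\gamma_-<0\le\gamma_+$. We also prove H\"older continuity when $\gamma$ is log-H\"older continuous in space and only measurable in time. For $n\geq 2$, no weaker modulus of continuity of $\gamma$ suffices.
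\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the interior regularity of bounded weak solutions to the porous medium equation with variable exponent
\begin{equation}\label{eq:model}
\partial_t u-\dv\big(|u|^{\gamma(x,t)}Du\big)=0\quad\text{in }\Omega\times I,
\end{equation}
where $\Omega\subset\R^n$ is open, $I$ is an open interval, and $\gamma$ is a measurable function such that
\begin{equation}\label{eq:bounds}
-1<\gamma_-\le\gamma(x,t)\le\gamma_+<\infty,\qquad \Gamma:=\gamma_+-\gamma_->0 .
\end{equation}
Our estimates hold more generally for
\begin{equation}\label{eq:general}
\partial_t u-\dv\mathcal A(x,t,u,Du)=0,
\end{equation}
where, for some $\Lambda\ge1$ and all $s\ne0$,
\begin{equation}\label{eq:structure}
\mathcal A(x,t,s,\xi)\cdot\xi\ge\Lambda^{-1}|s|^{\gamma(x,t)}|\xi|^2,\qquad |\mathcal A(x,t,s,\xi)|\le\Lambda|s|^{\gamma(x,t)}|\xi| .
\end{equation}
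Weak solutions are defined in Section~\ref{sec:prelim}.

We first review what is known. For constant $\gamma$, bounded solutions are H\"older continuous; see DiBenedetto and Friedman \cite{DF85}, and Liao \cite{Lia20} for a unified treatment of signed solutions. Equation \eqref{eq:model} was introduced by Antontsev and Shmarev \cite{AS05,AS06}, whose existence theory allows measurable exponents. Henriques and Urbano \cite{HU06} proved that solutions are continuous if $\gamma_->0$ and $\gamma\in L^\infty(I;W^{1,p}(\Omega))$ with $p>\max\{2,n\}$; see also \cite{Urb08}. Henriques \cite{Hen08} obtained a corresponding result in the singular case.

To our knowledge, two questions have remained open: whether continuity requires any regularity of $\gamma$, and when solutions are H\"older continuous. For equations with a variable power of the gradient, log-H\"older continuity of the exponent is the standard hypothesis; see \cite{Alk97,FZ99,AZ11} and the recent boundedness result \cite{CSSZ26}. We use this hypothesis in the space variable only. Throughout, oscillations are essential oscillations, and
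\[
\varpi(r):=\sup_{B_r(x)\subset\Omega}\ \operatorname*{ess\,sup}_{t\in I}\ \osc_{B_r(x)}\gamma(\cdot,t)\le\Gamma .
\]

\begin{definition}
The exponent $\gamma$ satisfies \eqref{eq:L} if there is $L\ge1$ such that
\begin{equation}\label{eq:L}\tag{L}
r^{-\varpi(r)}\le L\quad\text{for all }r\in(0,1].
\end{equation}
\end{definition}

\begin{remark}
By Morrey's inequality, \eqref{eq:L} holds locally for the exponents considered in \cite{HU06}. It also holds for every measurable $\gamma=\gamma(t)$. Thus the equation may switch arbitrarily often between slow and fast diffusion.
\end{remark}

We write $Q_r=Q_r(x_0,t_0)=B_r(x_0)\times(t_0-r^2,t_0)$. Our first theorem assumes nothing about $\gamma$ beyond \eqref{eq:bounds}.

\begin{theorem}\label{thm:cont}
Every locally bounded weak solution $u$ to \eqref{eq:general} has a continuous representative. More precisely, let
\[
0<\beta<\begin{cases}2/\Gamma&\text{if }\gamma_->0,\\ 1/\Gamma&\text{if }\gamma_-\le0.\end{cases}
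\]
If $R\le1$ and $|u|\le M_0$ in $Q_R\subset\Omega\times I$, then
\begin{equation}\label{eq:loglog}
\osc_{Q_r}u\le C\Big(\log\log\frac Rr\Big)^{-\beta}\quad\text{for }0<r\le R/16,
\end{equation}
where $C=C(n,\gamma_\pm,\Lambda,M_0,\beta)$.
\end{theorem}

The second theorem answers the question of H\"older continuity.

\begin{theorem}\label{thm:Holder}
Assume \eqref{eq:L}. If $R\le1$ and $u$ is a weak solution to \eqref{eq:general} with $|u|\le M_0$ in $Q_R\subset\Omega\times I$, then
\[
\osc_{Q_r}u\le C(r/R)^\alpha\quad\text{for }0<r\le R,
\]
where $C>0$ and $\alpha\in(0,1)$ depend only on $n$, $\gamma_\pm$, $\Lambda$, $M_0$, and $L$.
\end{theorem}

The next two theorems show that the double logarithm and the condition \eqref{eq:L} cannot be avoided, even for the model equation.

\begin{theorem}\label{thm:sharp1}
Let $n\ge2$. Set $\iota=1$ if $\gamma_-<0\le\gamma_+$ and $\iota=2$ otherwise. There is $c=c(\gamma_\pm)>0$ such that, for every sufficiently small $r$, there are a measurable $\gamma$ satisfying \eqref{eq:bounds} and a weak solution $0<u<1$ to \eqref{eq:model} in $Q_1$ with
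\[
\osc_{Q_r}u\ge c\Big(\log\log\frac1r\Big)^{-\iota/\Gamma}.
\]
\end{theorem}

\begin{theorem}\label{thm:sharp2}
Let $n\ge2$, and let $\omega$ be a concave, nondecreasing modulus of continuity with
\[
\limsup_{r\to0}\,\omega(r)\log(1/r)=\infty .
\]
There are $\gamma=\gamma(x)$ satisfying \eqref{eq:bounds} and $|\gamma(x)-\gamma(y)|\le\omega(|x-y|)$, and a bounded stationary weak solution to \eqref{eq:model} in $B_1$, which is not H\"older continuous at the origin with any exponent.
\end{theorem}

For $n\ge2$, Theorems \ref{thm:cont} and \ref{thm:sharp1} identify the critical exponent in \eqref{eq:loglog} when $\gamma_->0$ and when $\gamma_-<0\le\gamma_+$. If $\gamma_-=0$ or $\gamma_+<0$, they only place it between $1/\Gamma$ and $2/\Gamma$. We do not decide whether \eqref{eq:loglog} holds at the critical exponent itself.

Let us describe the proofs. Where $|u|$ is comparable to $h$, the equation is uniformly parabolic on $B_r$ after a measurable change of time, with ellipticity ratio $K\approx h^{-\varpi(r)}$. We prove a growth lemma with explicit dependence on $K$ and iterate it. Under \eqref{eq:L} the ratio stays bounded, because the levels decay more slowly than the radii. This use of the logarithmic condition is familiar from other problems with variable exponents; see \cite{Alk97,FZ99,CK21}.

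The main difficulty is to obtain the correct dependence on $K$. We use Moser's Harnack inequality \cite{Mos71} with its sharp constant, and this requires a waiting time. Positivity must survive the waiting time even though the equation degenerates at $u=0$. We show that it does by estimating high powers of convex functions of $u$, which uses no lower bound on the diffusivity. Positivity survives longer when $\gamma_->0$, and this accounts for the two exponents in Theorem~\ref{thm:cont}.

The example behind Theorem~\ref{thm:sharp1} brings a hot and a cold disk together by a divergence-free drift, in the spirit of \cite{SVZ13}. For linear elliptic equations in dimensions $n\ge3$, Guerra \cite{Gue26} recently showed that the H\"older exponent can be exponentially small in terms of the ellipticity ratio. The example behind Theorem~\ref{thm:sharp2} adapts the classical planar coefficients with highly conducting sectors \cite{PS72}.

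\subsection*{Outline}
Section~\ref{sec:prelim} contains the definition of weak solutions and the linear tools. In Section~\ref{sec:Cacc} we derive a Caccioppoli-type estimate and two consequences. Section~\ref{sec:estimates} proves the growth lemma and Theorems \ref{thm:cont} and \ref{thm:Holder}. The counterexamples are constructed in Section~\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

We fix the notion of solution and collect what we need about linear equations.

\subsection{Weak solutions}

\begin{definition}
A pair $(u,J)$ is \emph{admissible} in $\Omega\times I$ if $u\in L^\infty_{\rm loc}$, $J\in L^2_{\rm loc}$, $J=0$ a.e.\ on $\{u=0\}$, $\partial_tu=\dv J$ in distributions, and
\[
(u-k)_+,\ (u+k)_-\in L^2_{\rm loc}(I;W^{1,2}_{\rm loc}(\Omega))\quad\text{for all }k>0 .
\]
These truncations define $Du$ a.e.\ on $\{u\neq0\}$. The function $u$ is a \emph{weak solution} to \eqref{eq:general} if $(u,J)$ is admissible with $J=\mathcal A(x,t,u,Du)$ on $\{u\ne0\}$.
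\end{definition}

For constant $\gamma$ this includes the usual bounded solutions with $|u|^\gamma u\in L^2_{\rm loc}(I;W^{1,2}_{\rm loc}(\Omega))$. Expressions containing $Du$ or $J$ as a factor are understood to vanish on $\{u=0\}$.

\begin{definition}
For $K\ge2$ and a cylinder $Q$, the class $\mathcal S_K(Q)$ consists of the admissible pairs $(v,J)$ in $Q$ such that $|v|\le1$ and, almost everywhere,
\begin{equation}\label{eq:S}
J\cdot Dv\ge K^{-1}|v|^{\gamma_+}|Dv|^2,\qquad |J|^2\le|v|^{\gamma_-}J\cdot Dv .
\end{equation}
\end{definition}

This class is invariant under $(v,J)\mapsto(-v,-J)$. Moreover, $J=0$ wherever $Dv=0$.

\subsection{Linear equations}

The following well-known device (cf.\ \cite{IS01}) writes a flux in terms of a symmetric matrix.

\begin{lemma}\label{lem:sym}
Let $\xi,J\in\R^n$ with $J\cdot\xi>0$, and put $a=J\cdot\xi/|\xi|^2$ and $b=|J|^2/(J\cdot\xi)$. Then
\[
A=\frac{J\otimes J}{J\cdot\xi}+b\Big(\Id-\frac{\xi\otimes\xi}{|\xi|^2}\Big)
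\]
is symmetric, $A\xi=J$, and $a/2\le A\le2b$.
\end{lemma}

\begin{proof}
Clearly $A\xi=J$ and $a\le b$. If $J$ is parallel to $\xi$, then $A=a\,\Id$. Otherwise, $A$ has trace $2b$ and determinant $ab$ on the plane spanned by $\xi$ and $J$, and $A=b\,\Id$ on its orthogonal complement.
\end{proof}

Consider the equation
\begin{equation}\label{eq:linear}
\partial_tz=\dv(ADz),\qquad A=A(x,t)\text{ measurable and symmetric},\quad\mu^{-1}\le A\le\mu .
\end{equation}

\begin{theorem}[Moser \cite{Mos71}; see also {\cite[Chapter 3]{BDNS20}}]\label{thm:Moser}
Let $Q$ be the product of an open ball and an open interval. Let $E^\pm\subset Q$ be compact, with all times in $E^-$ smaller than all times in $E^+$. There is $C=C(Q,E^\pm)$ such that every nonnegative weak solution to \eqref{eq:linear} in $Q$ satisfies $\sup_{E^-}z\le e^{C\mu}\inf_{E^+}z$.
\end{theorem}

We need a version for supersolutions with the same dependence on $\mu$. It follows by a standard duality argument, as in \cite{Aro68}.

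\begin{lemma}\label{lem:WH}
If $z\ge0$ is a bounded weak supersolution to \eqref{eq:linear} in $B_4\times(-4,0)$, then
\[
\int_{-3}^{-2}\int_{B_1}z\d x\d t\le e^{C(n)\mu}\operatorname*{ess\,inf}_{B_1\times(-1,0)}z .
\]
\end{lemma}

\begin{proof}
Extend $A$ by $\Id$ for positive times. Fix $t\in(-1,0)$ and $0\le g\in L^2(B_1)$. Let $\varphi\ge0$ solve the adjoint equation in $B_3\times(-4,t)$, with zero lateral values and $\varphi(t)=g$. If $h$ solves \eqref{eq:linear} in $B_3$ from time $s<t$ on, with zero lateral values, then
\begin{equation}\label{eq:dual}
\int h(t)g\d x=\int h(s)\varphi(s)\d x .
\end{equation}

First take $s=-3/2$ and $h(s)=\chi_{B_2}$. Extended by $1$ to earlier times, $h$ is a solution in $B_2\times(-4,1)$. Theorem~\ref{thm:Moser} gives $h\ge e^{-C\mu}$ on $B_1\times(-1,0)$, and hence $\int_{B_2}\varphi(-3/2)\ge e^{-C\mu}\int g$. Applying Theorem~\ref{thm:Moser} to $\varphi$ in $B_3\times(-4,-1)$, with time reversed, we obtain
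\[
\varphi\ge e^{-C\mu}\int g\d x\quad\text{on }B_1\times(-3,-2).
\]

Next take $s\in(-3,-2)$ and $h(s)=z(s)$. For a.e.\ $s$, the comparison principle gives $z\ge h$. Thus \eqref{eq:dual} yields $\int z(t)g\ge e^{-C\mu}\int g\int_{B_1}z(s)$ for a.e.\ $t$ and all $g$. Integration in $s$ completes the proof.
\end{proof}

\section{Caccioppoli-type estimate}\label{sec:Cacc}

The estimates of this section come from testing with convex functions of the solution. We call a convex $F\in C^1(\R)$ an \emph{entropy} if $F'$ is locally absolutely continuous and $F''$ is continuous outside a finite set and locally bounded in $\R\setminus\{0\}$.

\begin{lemma}\label{lem:Cacc}
Let $(v,J)\in\mathcal S_K(\Omega\times I)$ and let $F$ be an entropy. Let $\zeta\ge0$ be Lipschitz and vanish for $x$ outside a compact subset of $\Omega$. Then, for a.e.\ $t_1<t_2$,
\begin{equation}\label{eq:Cacc}
\Big[\int F(v)\zeta\d x\Big]_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int F''(v)\,J\cdot Dv\,\zeta\d x\d t
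\le\int_{t_1}^{t_2}\!\!\int\big(F(v)\partial_t\zeta-F'(v)J\cdot D\zeta\big)\d x\d t .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $F$ is affine near $0$. Then $F'(v)\in L^2_{\rm loc}(I;W^{1,2}_{\rm loc})$, with gradient $F''(v)Dv$. Put $J_h(t)=h^{-1}\int_{t-h}^tJ$. The equation gives $v(t)-v(t-h)=h\dv J_h(t)$, so convexity implies
\[
\int\frac{F(v(t))-F(v(t-h))}h\,\zeta\d x\le-\int J_h\cdot D\big(F'(v)\zeta\big)\d x .
\]
Integrate over $(t_1,t_2)$ and let $h\to0$.

In general, let $F_\varepsilon$ have the same value and derivative at $0$ as $F$, with $F_\varepsilon''=F''\chi_{\{|s|>\varepsilon\}}$. Then $F_\varepsilon\to F$ in $C^1([-1,1])$. Since $J\cdot Dv\ge0$, the second term in \eqref{eq:Cacc} passes to the limit by monotone convergence.
\end{proof}

Approximating $(s-k)_+$ by entropies and dropping that term, we find
\begin{equation}\label{eq:sub}
\partial_t(v-k)_+\le\dv\big(\chi_{\{v>k\}}J\big)\quad\text{for }k>0 .
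\end{equation}

The first consequence of Lemma~\ref{lem:Cacc} propagates smallness in measure forward in time. Its constant does not depend on $K$.

\begin{lemma}\label{lem:persist}
Let $(v,J)\in\mathcal S_K(B_4\times I)$ with $v\ge m$, and let $N\ge2$. Let $F\ge0$ be an entropy such that
\begin{equation}\label{eq:kappa}
F'(s)^2|s|^{\gamma_-}\le\kappa F(s)^{1-1/N}F''(s)
\end{equation}
for all but finitely many $s\in[m,1]$. Then, for a.e.\ $t_1<t_2$,
\[
\Big(\int_{B_{1/2}}F(v(t_2))\d x\Big)^{1/N}\le\Big(\int_{B_1}F(v(t_1))\d x\Big)^{1/N}+C(n)N\kappa(t_2-t_1).
\]
\end{lemma}

\begin{proof}
Let $\eta\in C_c^\infty(B_1)$ satisfy $0\le\eta\le1$ and $\eta=1$ in $B_{1/2}$, and put $\zeta=\eta^{2N}$. The flux vanishes a.e.\ on each level set of $v$. Hence \eqref{eq:S}, \eqref{eq:kappa}, and Young's inequality give
\[
|F'(v)J\cdot D\zeta|\le F''(v)J\cdot Dv\,\zeta+N^2\kappa|D\eta|^2\big(F(v)\zeta\big)^{1-1/N}.
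\]
By \eqref{eq:Cacc} and H\"older's inequality, $Y(t)=\int F(v(t))\zeta\d x$ satisfies
\[
Y(t)\le Y(t_1)+CN^2\kappa\int_{t_1}^tY^{1-1/N}\d\tau=:Z(t).
\]
Thus $Z'\le CN^2\kappa Z^{1-1/N}$, and integration gives the claim.
\end{proof}

The second consequence is a De Giorgi lemma whose smallness threshold is polynomial in the parameters. We set $q_0=\max\{\gamma_+,0\}$ and let $F_k$ be the entropy with
\[
F_k=0\ \text{ on }[k,\infty),\qquad F_k''(s)=|s|^{\gamma_-}\ \text{ for }s<k .
\]
It is well defined because $\gamma_->-1$.

\begin{lemma}\label{lem:DG}
There is $b_0=b_0(n,\gamma_\pm)>0$ with the following property. Let $(v,J)\in\mathcal S_K(B_4\times(-4T,0))$ and $v\ge m$. Let $a\ge m$, $d>0$, and $H\ge\max\{K,1/T\}$ satisfy
\begin{equation}\label{eq:DGhyp}
H^{-1}\le|s|\le1\ \text{ for }s\in[a,a+d],\qquad\int_m^{a+d}(1+|s|^{\gamma_-})\d s\le Hd .
\end{equation}
If $|\{v<a+d\}\cap(B_{1/2}\times(-2T,0))|\le H^{-b_0}$, then $v\ge a+d/2$ a.e.\ in $B_{1/4}\times(-T,0)$.
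\end{lemma}

\begin{proof}
For $j\ge0$, set $\lambda_j=1+2^{-j}$ and
\[
k_j=a+\lambda_jd/2,\qquad U_j=B_{\lambda_j/4}\times(-\lambda_jT,0),\qquad E_j=U_j\cap\{v<k_j\}.
\]
Let $y_j=(k_j-\max\{v,a\})_+$. Choose a cutoff $\eta_j$ that equals $1$ on $U_{j+1}$, vanishes near the parabolic boundary of $U_j$, and satisfies $|D\eta_j|^2+|\partial_t\eta_j|\le C4^jH$. For $F=F_{k_j}$, \eqref{eq:S} and \eqref{eq:DGhyp} imply
\[
|F'(v)|\le Hd,\qquad\tfrac12H^{-q_0}y_j^2\le F(v)\le H^2d^2,\qquad F''(v)J\cdot Dv\ge H^{-1-2q_0}|Dy_j|^2 .
\]
Moreover, the second inequality in \eqref{eq:S} gives
\[
|F'(v)J\cdot D\eta_j^2|\le\tfrac12F''(v)J\cdot Dv\,\eta_j^2+2F'(v)^2|D\eta_j|^2 .
\]
Therefore \eqref{eq:Cacc} with $\zeta=\eta_j^2$ yields
\[
\operatorname*{ess\,sup}_t\int(y_j\eta_j)^2\d x+\iint|D(y_j\eta_j)|^2\d x\d t\le C4^jH^{4+2q_0}d^2|E_j| .
\]
By the parabolic Sobolev inequality \cite[Chapter I, Proposition 3.1]{DiB93}, the integral of $(y_j\eta_j)^{2+4/n}$ is bounded by a constant times the left-hand side raised to the power $1+2/n$. Since $y_j\eta_j\ge2^{-j-2}d$ on $E_{j+1}$, we obtain
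\[
|E_{j+1}|\le\big(C16^jH^{4+2q_0}|E_j|\big)^{1+2/n}.
\]
By \cite[Chapter I, Lemma 4.1]{DiB93}, $|E_j|\to0$ if $|E_0|\le c(n)H^{-(2+q_0)(n+2)}$. As $H\ge2$, this holds when $b_0$ is large enough.
\end{proof}

\section{Continuity and H\"older estimates}\label{sec:estimates}

We now prove the growth lemma and deduce both regularity theorems from it. Fix $\varepsilon\in(0,1/4)$ and define
\begin{equation}\label{eq:param}
(\theta,T)=\begin{cases}(1/2,\ K^{1/2})&\text{if }\gamma_->0,\\(1,\ K^{-\varepsilon})&\text{if }\gamma_-\le0,\end{cases}
\qquad\delta=\exp\big(-K^{\theta+2\varepsilon}\big).
\end{equation}

\begin{lemma}\label{lem:growth}
There is $K_0=K_0(n,\gamma_\pm,\varepsilon)$ such that the following holds for $K\ge K_0$. Let $(v,J)\in\mathcal S_K(B_4\times(-4T,0))$ and $m\le v\le M$, where $m<M$ and $\max\{|m|,|M|\}=1$. Then one of the inequalities
\[
v\le M-\delta(M-m),\qquad v\ge m+\delta(M-m)
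\]
holds a.e.\ in $B_{1/4}\times(-T,0)$.
\end{lemma}

\begin{proof}
Constants depend only on $n$, $\gamma_\pm$, and $\varepsilon$, and $K$ is taken large in terms of them. Replacing $v$ by $-v$ if necessary, we assume $M=1$. Put
\[
\ell=\min\{1-m,1\}\ge\tfrac12(M-m),\qquad k=1-\ell/2\ge\tfrac12,\qquad U=B_1\times(-3T,-2T).
\]
Let $q=1+1/\gamma_-$ if $\gamma_->0$ and $q=1$ otherwise. Set $H=K^q$, $b=qb_0+1$, and $\nu=K^{-b}$.

\emph{Step 1: the uniformly parabolic cases.}
On $\{v\ge1/4,\ Dv\ne0\}$, Lemma~\ref{lem:sym} provides a measurable symmetric $A$ with $J=ADv$ and $(CK)^{-1}\le A\le C$. Put $A=\Id$ elsewhere. After the substitution $t=T\tau$, the matrix $TA$ satisfies the bounds in \eqref{eq:linear} with
\[
\mu=C\max\{T,K/T\}\le CK^{\theta+\varepsilon}.
\]

Suppose that $|\{v\le k\}\cap U|\ge\nu|U|$. By \eqref{eq:sub}, $z=\min\{1-v,\ell/2\}$ is a nonnegative supersolution of the linear equation. Lemma~\ref{lem:WH} gives
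\[
1-v\ge z\ge c\,\nu\ell\exp(-CK^{\theta+\varepsilon})\ge\delta(M-m)\quad\text{in }B_1\times(-T,0).
\]

From now on we may assume
\begin{equation}\label{eq:small}
|\{v\le k\}\cap U|<\nu|U| .
\end{equation}
If $m\ge1/4$, then $v-m$ is a nonnegative solution of the linear equation, and it exceeds $\ell/2$ on at least half of $U$. Lemma~\ref{lem:WH} then gives $v-m\ge\delta(M-m)$ in the same way. It remains to treat $m<1/4$.

\emph{Step 2: choice of an entropy.}
Fix an integer $N\ge\max\{2,b/\varepsilon\}$. We claim that there are an entropy $F\ge0$ and numbers $a\ge m$, $d>0$ such that \eqref{eq:DGhyp} holds and
\begin{enumerate}[(a)]
\item $F\le C$ on $[m,1]$, $F=0$ on $[1/2,1]$, and $F\ge c$ on $[m,a+d]$;
\item \eqref{eq:kappa} holds with $\kappa T\le CK^{-\varepsilon}$;
\item $a+d/2\ge m+2\delta$.
\end{enumerate}
When $\gamma_->0$, we write $h=K^{-1/\gamma_-}$, so that $h/8\ge1/H$.

\emph{Case 1: $\gamma_-\le0$.} Take $F=F_{1/2}$, $a=1/4$, and $d=1/8$. Since $|s|^{\gamma_-}$ is integrable, on $[-1,1]$ the functions $F$ and $(F')^2$ are both comparable to $(1/2-s)_+^2$. Thus \eqref{eq:kappa} holds with $\kappa=C$, and $\kappa T=CK^{-\varepsilon}$. Also $a+d/2\ge m+1/16$.

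\emph{Case 2: $\gamma_->0$ and $|m|\le h/4$.} Take $F(s)=(1-s/h)_+^2$ and $a=d=h/4$. On $[m,h)$ we have $(F')^2=2FF''$, $F\le2$, and $|s|^{\gamma_-}\le1/K$. Thus \eqref{eq:kappa} holds with $\kappa=4/K$, and $\kappa T=4K^{-1/2}$. Moreover, $F\ge1/4$ on $[m,h/2]$, the integral in \eqref{eq:DGhyp} is at most $6d$, and $a+d/2\ge m+h/8$.

\emph{Case 3: $\gamma_->0$ and $|m|>h/4$.} Let $P=K^{1/2+\varepsilon}$, $a=m$, and $d=e^{-P}$. Define
\[
F(s)=\Big(\frac{w(s)}P\Big)^N,\qquad w(s)=\max\Big\{0,\ \log\frac1{4(s-m+d)}\Big\}\qquad(s\ge m),
\]
and extend $F$ affinely to the left. Then $F\le1$ on $[m,1]$, $F=0$ for $s\ge m+1/4$, and $F\ge2^{-N}$ on $[m,m+d]$. Differentiation gives
\[
|F'|=\frac{Nw^{N-1}}{P^N(s-m+d)},\qquad F''\ge\frac{Nw^{N-1}}{P^N(s-m+d)^2}.
\]
Since $|s|^{\gamma_-}\le1$, \eqref{eq:kappa} holds with $\kappa=N/P$, and $\kappa T=NK^{-\varepsilon}$. Finally, $d\le h/8$ for large $K$. Hence $|s|\ge h/8$ on $[m,m+d]$, and the integral in \eqref{eq:DGhyp} is at most $2d$. Property (c) holds because $d\ge4\delta$.

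\emph{Step 3: conclusion.}
By \eqref{eq:small} and (a), we have $\int_{B_1}F(v(t_1))\d x\le C\nu$ for a set of times $t_1\in(-3T,-2T)$ of positive measure. Lemma~\ref{lem:persist} and (b) yield
\[
\int_{B_{1/2}}F(v(t))\d x\le C(\nu+K^{-\varepsilon N})\le CK^{-b}\quad\text{for a.e. }t\in(-2T,0).
\]
Using (a) again, we obtain
\[
|\{v<a+d\}\cap(B_{1/2}\times(-2T,0))|\le CTK^{-b}\le CK^{-1/2}H^{-b_0}\le H^{-b_0}.
\]
Lemma~\ref{lem:DG} and (c) give $v\ge m+2\delta\ge m+\delta(M-m)$ in $B_{1/4}\times(-T,0)$.
\end{proof}

We iterate this lemma in cylinders whose length is measured by a time variable adapted to $\gamma$. Enlarge $K_0$ so that $K_0\ge\max\{16,2^{q_0+2},\Lambda^4\}$; then also $\delta\le1/4$.

\begin{lemma}\label{lem:iteration}
Let $u$ be a weak solution to \eqref{eq:general} with $|u|\le1$ in $Q_R\subset\Omega\times I$, where $R\le1$. Let $K\ge K_0$ and put
\[
R_i=K^{-i-1}R,\qquad r_i=K^{-2i-3}R,\qquad\omega_i=(1-\delta)^i .
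\]
If
\begin{equation}\label{eq:ratio}
\Lambda^4\omega_i^{-\varpi(R_i)}\le K\quad\text{for }0\le i<j,
\end{equation}
then $\osc_{Q_{r_j}}u\le2\omega_j$.
\end{lemma}

\begin{proof}
We construct nested intervals $[m_i,M_i]$ of length $2\omega_i$, for $0\le i\le j$, starting from $[-1,1]$. Given such an interval, set
\[
h_i=\max\{|m_i|,|M_i|\}\in[\omega_i,1],\qquad g_i(t)=\operatorname*{ess\,inf}_{B_{R_i}(x_0)}\gamma(\cdot,t),\qquad
\tau_i(t)=-\frac{16\Lambda^3}{R_i^2}\int_t^{t_0}h_i^{g_i(s)}\d s .
\]
The map $\tau_i$ is increasing and bi-Lipschitz on $[t_0-R^2,t_0]$. We show by induction that $\tau_i(t_0-R^2)\le-4T$ and that
\[
m_i\le u\le M_i\quad\text{a.e. in }\mathcal Q_i:=B_{R_i}(x_0)\times\{t:-4T<\tau_i(t)<0\}.
\]
Both statements are clear for $i=0$.

Assume that they hold for some $i<j$, and let $J$ be the flux of $u$. By \eqref{eq:structure},
\[
J\cdot Du\ge\Lambda^{-1}|u|^\gamma|Du|^2,\qquad|J|^2\le\Lambda^3|u|^\gamma J\cdot Du .
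\]
Define
\[
v(y,\tau_i(t))=\frac{u(x_0+R_iy/4,t)}{h_i},\qquad\widetilde J(y,\tau_i(t))=\frac{R_i\,J(x_0+R_iy/4,t)}{4\Lambda^3h_i^{1+g_i(t)}} .
\]
This pair is admissible in $B_4\times(-4T,0)$, with $|v|\le1$ and
\[
\widetilde J\cdot Dv\ge\Lambda^{-4}h_i^{\gamma-g_i}|v|^\gamma|Dv|^2,\qquad|\widetilde J|^2\le h_i^{\gamma-g_i}|v|^\gamma\,\widetilde J\cdot Dv .
\]
Since $0\le\gamma-g_i\le\varpi(R_i)$, \eqref{eq:ratio} shows that $(v,\widetilde J)\in\mathcal S_K$. Lemma~\ref{lem:growth} provides an interval $[m_{i+1},M_{i+1}]\subset[m_i,M_i]$ of length $2\omega_{i+1}$ that contains the values of $u$ on $B_{R_i/16}(x_0)\times\{-T<\tau_i<0\}$.

We check that this set contains $\mathcal Q_{i+1}$. We have $h_i/2\le h_{i+1}\le h_i$ and $0\le g_{i+1}-g_i\le\varpi(R_i)$. Therefore
\[
h_{i+1}^{g_{i+1}}\ge2^{-q_0}h_i^{g_{i+1}}\ge2^{-q_0}K^{-1}h_i^{g_i},
\]
and so $|\tau_{i+1}|\ge2^{-q_0}K|\tau_i|\ge4|\tau_i|$. Together with $R_{i+1}\le R_i/16$, this completes the induction.

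Finally, $h_j^{g_j}\le\omega_j^{-1}\le K^j$ because $g_j>-1$. The length of $\mathcal Q_j$ in time is therefore at least $TR_j^2/(4\Lambda^3K^j)\ge K^{-3j-5}R^2\ge r_j^2$. Hence $Q_{r_j}\subset\mathcal Q_j$.
\end{proof}

In the next two proofs we may assume $|u|\le1$, since dividing $u$ by a constant only changes $\Lambda$.

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
Choose $\varepsilon$ so that $\beta\Gamma(\theta+3\varepsilon)\le1$. It suffices to consider small $r/R$. Put
\[
K=\big(\log\log(R/r)\big)^{1/(\theta+3\varepsilon)}\ge K_0,
\]
and let $j\ge1$ be the first integer with $\Lambda^4\omega_j^{-\Gamma}>K$. Since $\varpi\le\Gamma$, \eqref{eq:ratio} holds. The minimality of $j$ gives $(j-1)\delta\le\Gamma^{-1}\log K$. For large $K$ it follows that
\[
\log(R/r_j)=(2j+3)\log K\le\exp(K^{\theta+3\varepsilon})=\log(R/r).
\]
Thus $r\le r_j$, and Lemma~\ref{lem:iteration} yields
\[
\osc_{Q_r}u\le2\omega_j\le2(\Lambda^4/K)^{1/\Gamma}\le C\big(\log\log(R/r)\big)^{-\beta}.
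\]
This holds for every vertex $(x_0,t_0)$, and $Q_r(x,t+r^2/2)$ is a neighborhood of $(x,t)$. Hence $u$ has a continuous representative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Holder}]
Take $\varepsilon=1/8$ and $K=\max\{K_0,\Lambda^4L\}$. Since $\omega_i\ge2^{-i}\ge R_i$, condition \eqref{eq:L} gives
\[
\omega_i^{-\varpi(R_i)}\le R_i^{-\varpi(R_i)}\le L .
\]
Thus \eqref{eq:ratio} holds for all $j$, and $\osc_{Q_{r_j}}u\le2(1-\delta)^j$. The theorem follows with $\alpha$ defined by $K^{-2\alpha}=1-\delta$.
\end{proof}

\section{Counterexamples}\label{sec:examples}

In both constructions we start from a linear equation with a scalar coefficient and then write that coefficient as a power of the solution. It suffices to work in the plane, since the examples can be extended as constants in the remaining variables.

\subsection{The double logarithm}

Let $\mathcal D=B_5\times(-1,0)\subset\R^2\times\R$ and $p=(3,0)$. Fix $w_0\in C_c^\infty(B_5)$ with $0\le w_0\le1$, $w_0=1$ on $B_1(0)$, and $w_0=0$ on $B_1(p)$. For a bounded, uniformly elliptic matrix $A$, let $w_A$ solve $\partial_tw=\dv(ADw)$ in $\mathcal D$ with initial value $w_0$ and zero lateral values. Then $0\le w_A\le1$. By the global H\"older estimate \cite[Chapter III, Theorem 10.1]{LSU68}, solutions with common ellipticity bounds are equicontinuous on $\overline{\mathcal D}$.

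The next lemma is a parabolic form of the isotropic approximation of Marino and Spagnolo \cite{MS69}.

\begin{lemma}\label{lem:iso}
Let $A$ be symmetric with $0<\lambda\le A\le\Theta$, where $\lambda$ is a constant and $\Theta\in C(\overline{\mathcal D})$. Then $w_A$ is a uniform limit of solutions $w_a$ with measurable scalar coefficients $\lambda/2\le a\le4\Theta$.
\end{lemma}

\begin{proof}
By equicontinuity, it suffices to approximate in $L^2(\mathcal D)$. The averages of $A$ over the cells of a fine space-time grid lie between $\lambda$ and $2\Theta$. They converge to $A$ in $L^2$ as the grid is refined, so the corresponding solutions converge by the energy estimate. We may thus assume that $A$ is constant on each cell and $\lambda\le A\le2\Theta$.

On a cell where $A$ has eigenvalues $\lambda_1\le\lambda_2$, let $a_1,a_2$ be the roots of $z^2-2\lambda_2z+\lambda_1\lambda_2$. They lie in $[\lambda_1/2,2\lambda_2]$, and they have arithmetic mean $\lambda_2$ and harmonic mean $\lambda_1$. Let $a^{(k)}$ alternate between $a_1$ and $a_2$ in layers of width $1/k$, orthogonal to an eigenvector for $\lambda_1$.

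By the layering formula and the locality of $G$-convergence \cite[Chapters 1 and 5]{JKO94}, on each time slab the Dirichlet resolvents of $-\dv(a^{(k)}D\,\cdot)$ converge strongly in $L^2(B_5)$ to those of $-\dv(AD\,\cdot)$. The Trotter--Kato theorem gives strong convergence of the semigroups. Composing them over the finitely many slabs proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp1}]
Constants depend only on $\gamma_\pm$. For small $r$, put
\[
\varepsilon=\frac1{256\log\log(1/r)},\qquad\vartheta=e^{-1/(128\varepsilon)},\qquad s_*=\frac1\vartheta=\Big(\log\frac1r\Big)^2,\qquad t_*=-e^{-s_*}.
\]

\emph{Step 1: two approaching disks.}
Let $c_0=0$ if $\iota=2$, and $c_0=\min\{1/128,|\gamma_-|/8\}$ if $\iota=1$. Define $\sigma=\varepsilon$ on $B_1(0)$, and
\[
\sigma(y)=\varepsilon+c_0\min\big\{(|y-p|-\tfrac12)_+,\tfrac12\big\}\quad\text{elsewhere}.
\]
For small $r$ we have $\sigma\le1/128$. Fix $b\in C_c^\infty(\R^2\setminus\overline{B_1(0)})$ with $b(y)=\frac32y_2$ on $B_1(p)$. Let $w$ solve
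\[
\partial_tw=\dv(\sigma Dw+bD^\perp w),\qquad D^\perp w=(-\partial_2w,\partial_1w),
\]
in $\mathcal D$, with the data above. Here $\sigma$ and $b$ are evaluated at $y=x/\sqrt{-t}$ for $t<t_*$, and they are replaced by $\varepsilon$ and $0$ for $t>t_*$.

Write $w(x,t)=W(y,s)$ with $s=-\log(-t)$. For $0<s<s_*$, in each disk $B_1(e)$ with $e\in\{0,p\}$, the equation becomes
\[
\partial_sW=\mathcal LW:=\dv(\sigma DW)-\tfrac12(y-e)\cdot DW .
\]
In this disk $\sigma$ depends only on $\rho=|y-e|$. The function
\[
\Psi(\rho)=\exp\Big(-\int_\rho^1\frac{\tau}{4\sigma(\tau)}\d\tau\Big)\qquad\text{satisfies}\qquad\mathcal L\Psi=\Big(\frac12-\frac{\rho^2}{16\sigma}\Big)\Psi .
\]
For $\rho\ge1/4$ we have $\mathcal L\Psi\le0$. For $\rho\le1/4$ we have $\Psi\le\vartheta^3$, because $\sigma=\varepsilon$ on $[1/4,1/2]$. Thus $\Psi+\vartheta^3s$ is a supersolution, and it is at least $1$ on $\{\rho=1\}$. By comparison, for $0\le s\le s_*$,
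\begin{equation}\label{eq:barrier}
1-W\le\Psi+\vartheta^2\ \text{ in }B_1(0),\qquad W\le\Psi+\vartheta^2\ \text{ in }B_1(p).
\end{equation}
In particular,
\begin{equation}\label{eq:gap}
w(0,t_*)-w(\sqrt{-t_*}\,p,t_*)\ge1-4\vartheta^2\ge3/4 .
\end{equation}

\emph{Step 2: a scalar coefficient.}
Apply Lemma~\ref{lem:sym} where $Dw\ne0$, and put $A=\sigma\,\Id$ elsewhere. Then $w=w_A$ with $A$ symmetric and
\[
\varepsilon/2\le A\le2(\sigma+b^2/\sigma).
\]

If $\iota=2$, put $\phi=1$ and note that $A\le C/\varepsilon$.

If $\iota=1$, put $\phi=\varepsilon^{1/|\gamma_-|}$. We claim that $A\le C(w+\phi)^{\gamma_-}$. Outside the region $\{y\in B_1(p),\ t<t_*\}$, either $b=0$ or $\sigma\ge c_0/2$. There $A\le C$, which suffices since $w+\phi\le2$ and $\gamma_-<0$. Inside that region, integration over $[\max\{\rho,1/2\},1]$ gives
\[
\Psi(\rho)\le\Big(\frac{\sigma(\rho)}{\sigma(1)}\Big)^{1/(8c_0)}\le C\sigma(\rho)^{1/|\gamma_-|}.
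\]
Since $\vartheta^2\le\phi\le\sigma^{1/|\gamma_-|}$ for small $r$, \eqref{eq:barrier} implies $w+\phi\le C\sigma^{1/|\gamma_-|}$. Hence $A\le C/\sigma\le C(w+\phi)^{\gamma_-}$, as claimed.

Apply Lemma~\ref{lem:iso} with these upper bounds as $\Theta$, and choose $a$ such that $|w_a-w|\le\phi/8$. Put $V=w_a+\phi\in[\phi,2]$. In both cases there is a constant $C_0$ such that
\begin{equation}\label{eq:abounds}
C_0^{-1}\varepsilon V^{\gamma_+}\le a\le C_0\,\varepsilon^{1-\iota}V^{\gamma_-}.
\end{equation}
For $\iota=1$, the lower bound uses $\gamma_+\ge0$. By \eqref{eq:gap}, the values of $V$ at the two points appearing there differ by at least $1/2$.

\emph{Step 3: the exponent.}
Define
\[
\eta=(\varepsilon^\iota/C_0^2)^{1/\Gamma},\qquad\kappa=\eta^{\gamma_-}\varepsilon^{\iota-1}/C_0,\qquad\lambda=\min\{1,\kappa^{-1/2}\},
\]
and let $u(x,t)=\eta V(\lambda x,\lambda^2\kappa t)$ in $Q_1(0,0)$. Then $0<u<1$ for small $r$, and $\partial_tu=\dv(\widetilde aDu)$ with $\widetilde a(x,t)=\kappa a(\lambda x,\lambda^2\kappa t)$. By \eqref{eq:abounds}, $u^{\gamma_+}\le\widetilde a\le u^{\gamma_-}$. Therefore $\gamma=\log\widetilde a/\log u$ satisfies \eqref{eq:bounds}, and $u$ solves \eqref{eq:model}.

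The two points in \eqref{eq:gap} correspond to points in the cylinder of radius $4e^{-s_*/2}\max\{\kappa^{1/2},\kappa^{-1/2}\}$. This radius is smaller than $r$, because $\kappa$ is a constant times a power of $\varepsilon$. Since $u$ is continuous, we conclude that $\osc_{Q_r}u\ge\eta/2=c\,\varepsilon^{\iota/\Gamma}$.
\end{proof}

\subsection{The log-H\"older condition}

\begin{proof}[Proof of Theorem~\ref{thm:sharp2}]
We use the conformal coordinates $x=e^{-s}(\cos\theta,\sin\theta)$. They preserve the equation $\dv(aDw)=0$ and its energy. Let $\psi(\theta)$ be smooth, even, and $\pi$-periodic, with $0\le\psi\le1$, $\psi=1$ on $[0,\pi/8]$, and $\psi=0$ on $[\pi/4,\pi/2]$.

Put $s_1=1$. For $k\ge2$ we choose successively large numbers $s_k$ with $s_k/k\ge s_{k-1}+10$. Let $0\le\chi_k(s)\le1$ be smooth, equal to $1$ on $[s_k/k,s_k]$, and supported in $[s_k/k-1,s_k+1]$, with first and second derivatives bounded independently of $k$. Set
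\[
a=\exp\Big(\psi(\theta)\sum_{k\ge2}k\chi_k(s)\Big).
\]
Below, $C$ denotes absolute constants. The constants $c_k$ and $C_k$ may depend on $k$, $\gamma_+$, and $s_1,\dots,s_{k-1}$, but not on $s_k,s_{k+1},\dots$.

Let $w_l$ solve $\dv(aDw_l)=0$ in $\{0<s<l\}$, with values $\frac12\cos\theta$ at $s=0$ and $0$ at $s=l$. It is odd in $x_1$. For $x_1>0$ it is positive and increases with $l$. Hence $w=\lim_{l\to\infty}w_l$ is a smooth solution in $B_1\setminus\{0\}$, with $0<w\le1/2$ for $x_1>0$.

\emph{Step 1: upper bound.}
Between $s'=s_{k-1}+1$ and $s''=s_k/k-1$ we have $a=1$. For large $l$, compare $w_l$ on $[s',s'']\times[-\pi/2,\pi/2]$ with the harmonic function
\[
\sqrt2\cos(\theta/2)\big(e^{-(s-s')/2}+e^{-(s''-s)/2}\big).
\]
This gives $|w_l|\le3e^{-(s''-s')/4}$ at $s=(s'+s'')/2$, and by the maximum principle for all larger $s$. If $s_k$ is large enough, then
\begin{equation}\label{eq:upper}
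|w_l|,\ |w|\le e^{-s_k/(5k)}\quad\text{for }s\ge s_k/k-2 .
\end{equation}

Test the equation for $w_l$ with $w_l\chi^2$, where $\chi(s)$ increases from $0$ to $1$ on $[s_k/k-2,s_k/k-1]$. Since $a=1$ there, Fatou's lemma gives
\[
\int_{\{s>s_k/k-1\}}a|Dw|^2\d x\le Ce^{-2s_k/(5k)}\le e^{-2k}
\]
for large $s_k$. As $a\le e^k$ on the support of $\chi_k$, it follows that $aDw\in L^2(B_1)$. Points have zero capacity in the plane. Thus $w\in W^{1,2}(B_1)$ and $\dv(aDw)=0$ in $B_1$.

\emph{Step 2: lower bound.}
Comparison with $w_l$ for $l=s_{k-1}+3$ gives $w(s_{k-1}+2,0)\ge c_k$. Apply Harnack's inequality along $\theta=0$. Its constant is absolute where $a=1$, and only a bounded number of steps need a constant $C_k$. We obtain
\[
w(s_k/k,\theta)\ge c_ke^{-Cs_k/k}\quad\text{for }|\theta|\le3\pi/8 .
\]

Let $f_k>0$, with $\max f_k=1$, be the first Dirichlet eigenfunction of
\[
-(e^{k\psi}f')'=\alpha_k^2e^{k\psi}f\quad\text{on }(-3\pi/8,3\pi/8).
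\]
A fixed test function equal to $1$ on $[-\pi/4,\pi/4]$ shows that $\alpha_k\le Ce^{-k/2}\le C/k$. The function $f_k(\theta)\sinh(\alpha_k(s_k-s))/\sinh(\alpha_ks_k)$ solves the equation on $[s_k/k,s_k]\times[-3\pi/8,3\pi/8]$. By comparison, for large $s_k$,
\begin{equation}\label{eq:lower}
\max_\theta w(s_k-1,\theta)\ge c_ke^{-Cs_k/k}\sinh(\alpha_k)e^{-\alpha_ks_k}\ge e^{-C's_k/k},
\end{equation}
where $C'$ is an absolute constant.

\emph{Step 3: the exponent.}
Define
\[
u=|w|^{1/(1+\gamma_+)}\operatorname{sign}w,\qquad\gamma=\gamma_+-\sum_{k\ge2}\phi_k,\qquad\phi_k=\frac{(1+\gamma_+)k\chi_k\psi}{\log(1/|w|)},
\]
with $\phi_k=0$ where $\chi_k\psi=0$. Then $|u|^{\gamma-\gamma_+}=a$ on $\{w\ne0\}$, so $|u|^\gamma Du=aDw/(1+\gamma_+)$. Hence $u$ is a bounded stationary weak solution to \eqref{eq:model}. By \eqref{eq:upper}, it is continuous at the origin with $u(0)=0$. By \eqref{eq:lower}, it is not $O(|x|^\alpha)$ for any $\alpha>0$.

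It remains to estimate $\gamma$. On the support of $\phi_k$, Harnack's inequality and interior gradient estimates give $|\nabla_{s,\theta}\log|w||\le C_k$. Together with \eqref{eq:upper}, this yields $|\phi_k|+|\nabla_{s,\theta}\phi_k|\le C_k/s_k$. Since $|x|\ge e^{-s_k-1}$ on this support and $\omega$ is concave and nondecreasing,
\[
|\phi_k(x)-\phi_k(y)|\le\frac{C_k}{s_k}\min\{1,e^{s_k}|x-y|\}\le\frac{C_k}{s_k\,\omega(e^{-s_k})}\,\omega(|x-y|).
\]
By the hypothesis on $\omega$, there are arbitrarily large $s_k$ such that $s_k\,\omega(e^{-s_k})\ge2^kC_k$ and $C_k/s_k\le\Gamma$. We choose one that is also large enough for Steps 1 and 2. The functions $\phi_k\ge0$ have disjoint supports, so $\gamma$ satisfies \eqref{eq:bounds}. Summing over $k$ gives $|\gamma(x)-\gamma(y)|\le\omega(|x-y|)$.
\end{proof}

\end{document}
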